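# Optimal colourings of queen graphs in every dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every $d\ge2$ and all sufficiently large $n$, the $d$-dimensional board of side $n$ can be partitioned into $n$ sets of $n^{d-1}$ non-attacking queens. This proves a conjecture of Halberstam, Lee and Schildkraut, disproves a 1981 conjecture of van Rees, and determines the chromatic number of the ordinary $n\times n$ queen graph for all large $n$.

## 1. Introduction

The queen graph $Q_n^d$ has vertex set $\{1,\dots,n\}^d$. Two distinct points are adjacent if they differ by a multiple of a vector in $\{0,\pm1\}^d$. Axis-parallel lines are cliques, so $\alpha(Q_n^d)\le n^{d-1}$ and $\chi(Q_n^d)\ge n$.

**Previous results.** A linear construction attains both bounds when every prime factor of $n$ exceeds $2^d$. It is due to Pólya [11] for $d=2$ and Klarner [8] for $d=3$; see [6, 14] for general $d$. For arbitrary $n$, Williams [14] proved $\alpha(Q_n^d)\ge n^{d-1}-O_d(n^{d-2})$.

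Halberstam, Lee and Schildkraut [6] recently proved that the condition on prime factors is necessary on the *toroidal* board. Van Rees [12, Conjecture 3.3] conjectured that for $d=3$ it is also necessary on the ordinary board: $\alpha(Q_n^3)<n^2$ whenever $\gcd(n,210)>1$. The authors of [6, Section 4] conjectured instead that $\alpha(Q_n^d)=n^{d-1}$ for fixed $d$ and all large $n$. They suggested absorption as an approach, and reported an unsuccessful computer search for a counterexample to van Rees's conjecture.

The colouring problem was open even for $d=2$. The linear construction gives $\chi(Q_n^2)\le n+3$. Vasquez [13] proved $\chi(Q_n^2)=n$ for twelve further values up to $32$ and for infinite families of multiples of $2$ or $3$. The first open case listed in [10] is $n=27$.

**New results.**

**Theorem 1.** *For all integers $d\ge2$ and $R\ge1$ there is $n_0$ such that, for $n\ge n_0$, the set $\{1,\dots,n\}^d$ has an $n$-colouring in which no two points of the same colour differ by a multiple of an integer vector $v$ with $\|v\|_\infty\le R$.*

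**Corollary 2.** *For fixed $d\ge2$ and all sufficiently large $n$, we have $\chi(Q_n^d)=n$ and $\alpha(Q_n^d)=n^{d-1}$.*

The corollary is the case $R=1$. In particular, van Rees's conjecture fails for all but finitely many of the orders it concerns. We do not estimate $n_0$, and small cases such as $\chi(Q_{27}^2)$ remain open.

**Method.** Our initial colouring resembles the block colouring with which Goddyn, Halasz and Mahmoodian [3, Lemma 3.1] proved $\chi(G)\le\chi(H)\chi(G/H)$ for Cayley tables. A cell receives the colour of its coset block together with a colour inside that block, and *each block may be coloured independently of the others*.

We take a group colouring of a slightly larger torus and use a similar freedom twice. Recolouring residue classes frees chosen colours on short diagonals (Section 4). Recolouring small coset blocks gives local switches (Section 6). With these we remove the surplus colours. The long diagonals have almost no free colours, so we treat them first, by an induction over the diagonal subspaces of the board.

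The use of an algebraic template, and the splitting and cancelling of signed cliques, follow Keevash [7]. Section 3 also uses random cones, after Gromov [4], and nested vertex sets as in iterative absorption [2]. No existence theorem for designs is assumed.

## 2. Tools

We use the following standard results.

* **McDiarmid's inequality** [9]. If changing the $i$th of several independent variables changes $Z$ by at most $c_i$, then $\Pr(|Z-\mathbb EZ|\ge t)\le2\exp(-2t^2/\sum c_i^2)$. We also use the usual exponential tail bound for the hypergeometric distribution.
* **Beck–Fiala rounding** [1]. Suppose each coordinate of a real vector occurs in at most $t$ given linear forms, with coefficients $\pm1$. Then each coordinate can be rounded to its floor or ceiling so that every form changes by at most $2t$.
* **The local lemma**, in the form given in [5]. Suppose bad events $A$, determined by independent variables, satisfy $\Pr(A)\le x_A\prod_{A'\sim A}(1-x_{A'})$. Here $0\le x_A<1$, and $\sim$ means sharing a variable. Then with positive probability no bad event occurs. Conditional on this, any event $E$ has probability at most $\Pr(E)\prod_{A\sim E}(1-x_A)^{-1}$.

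**Lemma 3.** *Consider finitely many independent random choices. Suppose each bad event depends on at most four choices, and the bad events depending on any one choice have total probability at most $1/16$. Then all bad events can be avoided.*

*Suppose also that $Y_1,\dots,Y_r$ are sums of indicators, each indicator depends on at most two choices, and each choice affects at most $B$ indicators in each sum. Then we can simultaneously ensure $Y_j=O_B(\mathbb EY_j+\log 2r)$ for all $j$.*

*Proof.* The local lemma applies with $x_A=2\Pr(A)$. Conditioning multiplies the probability of an event depending on $s$ choices by at most $(8/7)^s$. If $Y_j\ge2Bt$, then $t$ indicators depending on disjoint sets of choices all equal $1$. This has conditional probability at most $(2\mathbb EY_j)^t/t!$, which is at most $1/(2r)$ for $t=\lceil4e\,\mathbb EY_j+\log_2 2r\rceil$. ∎

## 3. Signed decompositions

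Fix $k\ge1$ and disjoint finite sets $V_0,\dots,V_k$, called *parts*. A *face* is a set with at most one vertex in each part. Faces of sizes $k+1$, $k$ and $k-1$ are *cliques*, *edges* and *ridges*. For a function $F$ on cliques or on edges, put
$$\deg_F(\rho)=\sum_{\sigma\supseteq\rho}|F(\sigma)|,\qquad \|F\|=\max_{\rho\text{ a ridge}}\deg_F(\rho).$$

For $\Phi$ on cliques, put $\partial\Phi(e)=\sum_{K\supset e}\Phi(K)$. A function $J$ on edges is *balanced* if, for every ridge $\rho$ missing parts $i$ and $j$,
$$\sum_{y\in V_i}J(\rho\cup\{y\})=\sum_{y\in V_j}J(\rho\cup\{y\}).$$
Every $\partial\Phi$ is balanced, and $\|\partial\Phi\|\le2\|\Phi\|$.

A *complex* $X$ is a nonempty family of faces closed under taking subsets. It is *$\gamma$-dense* if every face of $X$ missing part $i$ extends within $X$ by all but at most $\gamma|V_i|$ vertices of $V_i$. A function is *on $X$* if its support lies in $X$.

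### Scattering

Let $\Phi$ be integer valued, with $\partial\Phi=J$. Write $\Phi$ as a list of signed cliques, its *members*, using $|\Phi(K)|$ copies of $K$. Give each member $K$ a vector $w^K$ of variables, one for each part. Let $K_S$ be $K$ with its vertices in the parts $S\subseteq\{0,\dots,k\}$ replaced by these variables. Since $K_S$ and $K_{S\triangle\{i\}}$ agree outside part $i$,
$$\partial K=\partial\sum_{S\ne\emptyset}(-1)^{|S|+1}K_S.\tag{1}$$
Replace each member by this sum, multiplied by the member's sign.

Next, for each edge $e$, missing part $i$ say, match as many positive members containing $e$ as possible with negative members containing $e$. Give each matched pair $\pi=(K^+,K^-,e)$ a new vector $w^\pi$. The terms $A^\pm=K^\pm_{\{i\}}$ agree outside part $i$. So, without changing the boundary, we may replace $A^+-A^-$ by
$$\sum_{S\ne\emptyset,\ i\notin S}(-1)^{|S|+1}(A^+_S-A^-_S),$$
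where the new substitutions use $w^\pi$.

The resulting signed sum $\Phi'$ is the *scattering* of $\Phi$. Call two terms *separated* if, in at least two parts, one of them has a variable that the other lacks.

* **(S1)** We have $\partial\Phi'=J$ for all values of the variables.
* **(S2)** Each term arises from a member by replacing some vertices by variables from at most two vectors. Each member and each vector is involved in $O_k(1)$ terms.
* **(S3)** A term with just one variable consists of an edge $e$ and that variable. For each $e$ there are $|J(e)|$ such terms, all with the sign of $J(e)$.
* **(S4)** If $J\ge0$, every negative term has at least two variables, and any two negative terms are separated.

Only the last assertion needs proof. It is clear for terms with no common variable, which includes terms from different pairs. Two negative terms $K_S,K_{S'}$ have $|S|\equiv|S'|\pmod2$, so they are separated. The negative terms of a pair $\pi$ are $A_S^+$ for even $|S|$ and $A_S^-$ for odd $|S|$, so two of them with $|S\triangle S'|=1$ also differ in part $i$. Finally, suppose $K_{S'}$, with $|S'|\ge2$, is not separated from a negative term of $\pi$. That term must be some $A^-_{\{j\}}$, and then $K_{S'}=K^-_{\{i,j\}}$, which is positive.

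### Filling a balanced function

**Lemma 4.** *Let $X$ be $\gamma$-dense, with $\gamma$ small in terms of $k$, and let $J$ be a balanced integer function on $X$. There is a random integer function $\Phi$ on $X$ with $\partial\Phi=J$ and $\sum|\Phi|=O_k(\sum|J|)$. If the parts have equal size, then $\mathbb E\deg_\Phi(\rho)=O_k(\|J\|)$ for every ridge $\rho$.*

*Proof.* Order vertices by their parts, and let $\hat\partial$ be the usual augmented simplicial boundary. Multiply $J(e)$ by $(-1)^i$ when $e$ misses part $i$, obtaining $\hat J$. Balance means $\hat\partial\hat J=0$, and we need $\hat\partial\Phi=\hat J$.

For a clique $w$ and a face $\sigma$ whose first missing part is $i$, put
$$c_w(\sigma)=(-1)^i(\sigma_0-w_0)\otimes\dots\otimes(\sigma_{i-1}-w_{i-1})\otimes w_i\otimes\sigma_{>i}.$$
A telescoping sum gives $\hat\partial c_w(\sigma)+c_w(\hat\partial\sigma)=\sigma$.

For $\tau\in X$ with $|\tau|\le k$, define inductively
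$$Z(\tau)=c_{w_\tau}\big(\tau-Z(\hat\partial\tau)\big).$$
Here $w_\tau$ is uniform among the cliques for which every face in this expansion lies in $X$. There are $O_k(1)$ such faces, so at least half of all cliques qualify. By induction $\tau-Z(\hat\partial\tau)$ is a cycle, and hence equals $\hat\partial Z(\tau)$. Thus $\Phi=Z(\hat J)$ has the required boundary and size.

Suppose all parts have size $m$. The chain $Z(e)$ uses only vertices of $e$ and of the $w_\tau$ with $\tau\subseteq e$. The joint distribution of these $w_\tau$ has density $O_k(1)$ relative to the uniform one. Therefore
$$\mathbb E\deg_\Phi(\rho)\le\sum_{\rho'\subseteq\rho}\deg_J(\rho')\,O_k(m^{-|\rho\setminus\rho'|})=O_k(\|J\|).\qquad∎$$

**Lemma 5.** *For each $k\ge1$ there is $\gamma_k>0$ with the following property. For every $\zeta\in(0,1)$ there is $C$ such that, if $m$ is large and $X$ is $\gamma_k$-dense with part sizes in $[\zeta m,m]$, then every balanced integer function $J$ on $X$ equals $\partial\Phi$ for some integer function $\Phi$ on $X$ with*
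$$\|\Phi\|\le C\|J\|+\zeta m.$$

*Proof.* For $k=1$ the only ridge is empty, so Lemma 4 suffices. Let $k\ge2$, and take $\gamma_k\le\gamma_{k-1}/2$ sufficiently small. Call $U\subseteq V_i$ *typical* if every face of $X$ missing part $i$ extends within $X$ by all but at most $2\gamma_k|U|$ vertices of $U$.

**Shrinking claim.** *Fix $\xi>0$ and let $m'$ be large. Let $U_i'\subseteq U_i$ be typical sets with sizes in $[\xi m',m']$, and let $J$ be a balanced integer function on $X[U_0,\dots,U_k]$. Then there is an integer function $\Phi$ on $X$ such that $\|\Phi\|\le O_{k,\xi}(\|J\|)+\xi m'$ and $J-\partial\Phi$ is on $X[U'_0,\dots,U'_k]$.*

It suffices to shrink one part, say $U_0$, with an arbitrarily small multiple of $m'$ as additive error. We can then repeat this $k+1$ times, choosing the errors in reverse order.

For each vertex $v\in U_0\setminus U_0'$ of $X$, the link $X_v=\{\sigma:\sigma\cup\{v\}\in X\}$ on $U_1,\dots,U_k$ is $2\gamma_k$-dense. The function $J_v(e)=J(e\cup\{v\})$ is balanced and $\|J_v\|\le\|J\|$. By induction, $J_v=\partial\Phi_v$ in $X_v$ with
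$$\|\Phi_v\|\le\Lambda:=C'\|J\|+\zeta'm',$$
where $\zeta'>0$ is as small as we wish.

Scatter every $\Phi_v$, choosing all variables independently and uniformly from their parts. Add $v$ to each term of $\Phi'_v$, and let $\Phi$ be the sum over $v$. Then $J-\partial\Phi$ vanishes on all edges meeting $U_0\setminus U_0'$. Each term lies outside $X$ with probability at most $2k\gamma_k$. These are the bad events.

We now count the terms containing a ridge $\rho$. Suppose $j$ vertices of $\rho$ are supplied by variables. Those variables take the required values with probability $O((m')^{-j})$.

* If $v\in\rho$, then $O(\Lambda (m')^j)$ members of $\Phi_v$ contain the remaining vertices of $\rho\setminus\{v\}$.
* If $\rho$ misses part $0$ and $j\ge1$, there are $O(\Lambda(m')^{j-1})$ suitable members for each $v$.
* If $\rho$ misses part $0$ and $j=0$, there are $\sum_v|J_v(\rho)|\le\|J\|$ such terms in total, by (S3).

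The expected count is therefore $O_{k,\xi}(\Lambda+\|J\|)$. Lemma 3 gives an outcome on $X$ with $\|\Phi\|=O_{k,\xi}(\Lambda+\|J\|+\log m')$. This proves the claim.

Now choose $\xi$ small in terms of $\zeta$ and $k$. Put $m_1=\lfloor\xi m\rfloor$ and $m_{s+1}=\lceil m_s/2\rceil$, stopping at the first $m_t\le m^{1/(k+1)}$. In each part choose random nested subsets of sizes $m_1,\dots,m_t$. By the hypergeometric tail bound, we may assume they are all typical.

We repeatedly subtract boundaries $\partial\Phi$ from $J$, calling $\|\Phi\|$ the *cost*. First shrink to the sets of size $m_1$, at cost $O_{k,\xi}(\|J\|)+\xi m$. Suppose the remainder $J_s$ is supported on the sets of size $m_s$, where $s<t$. Proceed as follows.

1. Taking expectations in Lemma 4 on these sets gives a real function $\bar\Phi$ with $\partial\bar\Phi=J_s$ and $\|\bar\Phi\|=O_k(\|J_s\|)$.
2. Round $\bar\Phi$ by Beck–Fiala, using the forms $\partial\Phi(e)$ and $\sum_{K\supset\rho}\operatorname{sgn}(\bar\Phi(K))\Phi(K)$. Subtracting the boundary of the result costs $O_k(\|J_s\|+1)$ and leaves a function whose values are all $O_k(1)$.
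3. Shrink to the sets of size $m_{s+1}$. This costs $O_k(m_s)$ and leaves $\|J_{s+1}\|=O_k(m_s)$.

Finally $\sum|J_t|=O_k(m_t^k)=o(m)$, so Lemma 4 removes $J_t$ at cost $o(m)$. The total cost is $O_{k,\xi}(\|J\|)+O_k(\xi m)+o(m)$, as required. ∎

## 4. The template

Fix $d$ and $R$. Let $D$ be the set of primitive integer vectors with $\|v\|_\infty\le R$ whose first nonzero entry is positive. We take the board to be $I^d$, where $I=\{-\lfloor n/2\rfloor,\dots,\lceil n/2\rceil-1\}$.

Fix distinct primes $\ell_1,\ell_2>2(4R+1)^d$, and put $L=\ell_1\ell_2$. For $\ell\in\{\ell_1,\ell_2\}$, call $a\in\mathbb F_\ell^d$ *admissible* if $a\cdot v\ne0$ for every integer vector $v$ with $0<\|v\|_\infty\le2R$.

**(A)** *If $c_v\in\mathbb F_\ell$ $(v\in D)$ are not all zero, then $\sum_v c_v/(a\cdot v)\ne0$ for some admissible $a$.*

Indeed, distinct vectors of $D$ are linearly independent modulo $\ell$. So $\sum_vc_v\prod_{v'\ne v}(a\cdot v')$ is a nonzero polynomial, as one sees by reducing modulo a form $a\cdot v$ with $c_v\neq0$. Its product with all the forms defining admissibility has degree less than $\ell$, and so is nonzero at some point.

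### Digits

A *period* is a fixed list of all pairs $(\ell,a)$ with $\ell\in\{\ell_1,\ell_2\}$ and $a$ admissible. Let $M$ be the product of the primes in this list, with multiplicity, and put $h=\lfloor\frac12\log_Mn\rfloor$. Let $N$ be the least integer of the form $\ell_1^\alpha\ell_2^\beta M^h$, with $\alpha,\beta\ge0$, that is at least $n$. Since $\log\ell_1/\log\ell_2$ is irrational, $N=(1+o(1))n$.

Write the elements of $\mathbb Z_N$ in mixed radix, attaching a pair $(\ell(r),a(r))$ to each digit position $r$. The lowest $\alpha+\beta$ positions have $\alpha$ radices $\ell_1$ and $\beta$ radices $\ell_2$, with arbitrary admissible vectors. They are followed by $h$ periods. This identifies $\mathbb Z_N$, as a set, with the group
$$G=\prod_r\mathbb F_{\ell(r)},$$
which has exponent $L$. Our colour set $\mathcal C\subseteq G$ is the image of $I$.

A function of variables in $G$ is *triangular* if its $r$th digit is a linear form in the $r$th digits of the variables, plus a function of their lower digits. The coefficients of these forms are its *slopes*.

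Addition and subtraction are triangular both in $G$ and in $\mathbb Z_N$, since carries depend only on lower digits. Slopes obey the chain rule. A triangular equation whose slopes in one unknown are all nonzero can be solved uniquely for that unknown, digit by digit, and the solution is triangular. Exposing digits from the lowest upwards gives the following fact.

**(T)** *Suppose a triangular function of independent uniform variables has a nonzero slope in every period. Then it has prescribed digits on $b$ given periods with probability at most $2^{-b}$. In particular, for $b\le h$, it lies in a given cyclic interval of at most $N/M^b$ residues with probability at most $2^{1-b}$.*

### The block colouring

Choose constants, from right to left, with $q=M^g$ for an integer $g$ and
$$1/n\ll\eta_{-1}\ll\eta_0\ll\dots\ll\eta_d\ll1/q\ll\varepsilon_d\ll\dots\ll\varepsilon_0\ll1.$$
Each is sufficiently small in terms of $d$, $R$ and those to its right. From now on, constants in $O(\cdot)$ may depend on $d,R,q$.

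Put $p=N/q$. A *class* is a residue class of the torus $\mathbb Z_N^d$ modulo $p$. Let $H\le G$ be the subgroup of order $q$ supported on the top $g$ periods. Define $\varphi:\mathbb Z_N^d\to G$ by
$$\varphi(x)_r=\sum_{i=1}^d a(r)_i\,(x_i)_r .$$
Modulo $H$, this function is constant on each class.

Independently give each class the *label* $k\in\{0,\dots,d\}$ with probability $\eta_k$, and otherwise no label. Give each labelled class an independent uniform *shift* in $H$. Unlabelled classes have shift $0$. Points inherit the label of their class. The *template* is
$$f_0(x)=\varphi(x)+\text{the shift of the class of }x.$$
We regard functions and subsets of the torus also as periodic objects on $\mathbb Z^d$.

Both $\varphi$ and $f_0$ map every toroidal line $x+\mathbb Z_Nv$ with $0<\|v\|_\infty\le2R$ bijectively onto $G$. For $\varphi$, this holds because $t\mapsto\varphi(x+tv)$ has nonzero slopes $a(r)\cdot v$. For $f_0$, the colour modulo $H$ determines $t$ modulo $p$, hence the shift, and hence $t$.

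The *blocker* $b_v(x,c)$ is the point of $x+\mathbb Z_Nv$ with $f_0$-colour $c$. Its class does not depend on the shifts. As the shift of that class runs through $H$, the blocker runs through the $q$ points of the line in that class.

A *track* is either a toroidal line with direction in $D$, or a set
$$\{z\in x+\mathbb Z_Nu+\mathbb Z_Nv:\varphi(z)=c\}\qquad(u,v\in D,\ u\ne v).$$
A track has $N$ points, at most $q$ of them in any class. A subset of the torus is *$\eta$-sparse* if it has at most $\eta N$ points on each track.

## 5. The diagonal subspaces

Let $\mathcal W$ be the finite family of subspaces of $\mathbb R^d$ defined by systems of equations of the forms $x_i=0$ and $x_i=\pm x_j$, including $\mathbb R^d$ itself. All subspaces $W,W'$ below belong to $\mathcal W$.

A $k$-dimensional $W$ has a unique basis $\{u_1,\dots,u_k\}$ of $\{0,\pm1\}$-vectors with disjoint supports and first nonzero entries $1$. These vectors are its *axes*. The positions $i_1,\dots,i_k$ of those first entries are its *leading coordinates*. If $W'\subseteq W$, each axis of $W'$ is a signed sum of axes of $W$. Hence leading coordinates of $W'$ are leading for $W$, and an axis of $W$ lying in $W'$ is an axis of $W'$.

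Put
$$T(W)=\{x\in\mathbb R^d:\operatorname{dist}_\infty(x,W)\le\varepsilon_{\dim W}\,n\}.$$
Let $\Omega(W)$ consist of the integer points of $T(W)$ whose leading coordinates lie in $I$. Put $\Omega_k=\bigcup_{\dim W\le k}\Omega(W)$ and $\Omega_{-1}=\emptyset$. Then $I^d\subseteq\Omega_d\subseteq[-N,N)^d$, so at most $2^d$ points of $\Omega_d$ lie over any point of the torus. Points of $\Omega_k\setminus\Omega_{k-1}$ have *level* $k$.

We have $T(W)\cap T(W')\subseteq T(W\cap W')$. This is trivial for nested subspaces. Otherwise $W\cap W'$ has smaller dimension than both, and the inclusion follows from the choice of the $\varepsilon_j$. Consequently, for $x\in\Omega(W)$ with $\dim W=k$:

* **(G1)** $x\in\Omega_{k-1}$ if and only if $x\in T(W')$ for some $W'\subsetneq W$.
* **(G2)** If $x$ has level $k$ and $x\in T(W')$, then $W\subseteq W'$. In particular, $x$ determines $W$, and we write $W=W(x)$.

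The set $\Omega(W)$ is a disjoint union of $k$-dimensional *boxes* $\{b+\sum t_ju_j:t\in I^k\}$, where $b$ vanishes on the leading coordinates. A *window* is a set of $n$ points of a box obtained by varying one $t_j$. Each point of level $k$ lies in exactly one $k$-dimensional box.

Let $\Gamma$ be the graph on $\Omega_d$ joining two points if they share a window, or if both lie in $I^d$ on a line with direction in $D$. Adjacent points differ by $tv$ with $v\in D$ and $0<|t|<n$, so $f_0$ properly colours $\Gamma$. **It suffices to colour $\Gamma$ properly using only $\mathcal C$.**

**Lemma 6.** *Let $x$ have level $k$, let $W=W(x)$, and let $v\in D$.*

*(a) If $v$ is an axis of $W$, all neighbours of $x$ in direction $v$ lie in the corresponding window of its $k$-dimensional box.*

*(b) Otherwise, $v$ is not an axis of $W(x')$ for any neighbour $x'=x+tv\in\Omega_k$. Moreover, the values $t$ for these neighbours avoid some interval of $p$ consecutive residues modulo $N$.*

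*Proof.* (a) Both kinds of adjacency force the neighbour's coordinate in the leading position of $v$ to lie in $I$.

(b) If $v$ were an axis of $W(x')$, then $x\in T(W(x'))$. By (G2) this would give $W(x')=W$, a contradiction.

For the second assertion, suppose first that $v\notin W$, and consider $W'$ of dimension at most $k$. If $v\in W'$, the line misses $T(W')$, by (G2). If $v\notin W'$, some defining equation of $W'$ confines the values $t$ with $x+tv\in T(W')$ to an interval of length $4\varepsilon_0n$. These intervals leave a gap of at least $N/(2|\mathcal W|)\ge p$ residues.

Now suppose $v\in W$. By (G2), $v$ is not an axis of any $W'$ with $x\in\Omega(W')$. So all the neighbours in question lie on the board. Write $v=\sum c_ju_j$. At least two of the integers $c_j$ are nonzero. If some $|c_j|\ge2$, the line has at most $(n+1)/2$ board points.

Otherwise, say $c_1,c_2\in\{\pm1\}$. The line has at most $\max(0,n+1-\Delta)$ board points, where $\Delta=|c_1x_{i_1}-c_2x_{i_2}|$. If $\Delta\le\varepsilon_kn$, then $x$ is within $4\varepsilon_kn\le\varepsilon_{k-1}n$ of $\{z\in W:c_1z_{i_1}=c_2z_{i_2}\}$, contrary to (G1). Thus in both cases the board points, which are consecutive, leave a gap of at least $\varepsilon_dn-1\ge p$ residues. ∎

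## 6. Switches inside a box

Fix a $k$-dimensional box of $\Omega(W)$. Since the axes have disjoint supports,
$$\varphi\Big(b+\sum t_ju_j\Big)=\psi_0+\sum_{j=1}^k\psi_j(t_j),$$
where $\psi_0$ is constant and $\psi_j:\mathbb Z_N\to G$ is a triangular bijection with slopes $a(r)\cdot u_j$.

Encode a point $x=b+\sum t_ju_j$, with $t\in\mathbb Z_N^k$, and a colour $c\in G$ by
$$y=(\psi_0-c,\ \psi_1(t_1),\dots,\psi_k(t_k))\in G^{k+1}.$$
Then $s(y):=\sum_jy_j=\varphi(x)-c$.

Take the parts $V_0=\psi_0-\mathcal C$ and $V_j=\psi_j(I)$, inside $k+1$ copies of $G$. A clique on these parts is a point of the box together with a colour from $\mathcal C$. An edge is either a point, or a window together with a colour. A colouring of the box with distinct colours on each window is therefore a set of cliques covering every edge exactly once.

A face determines an affine space, obtained by letting its unspecified $t_j$ range over $\mathbb R$. Let $X$ consist of the faces whose affine space is not contained in $T(W')$ for any single $W'\subsetneq W$. This is a complex. By (G1), its cliques are exactly those whose point has level $k$.

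**Lemma 7.** *There is $\gamma$, tending to $0$ with $\varepsilon_0$, with the following property. Let $\rho\in X$, and let $z$ be a random vector indexed by some of the parts. Suppose each coordinate of $z$ is either the corresponding vertex of $\rho$, or a nonconstant affine form, with coefficients in $\mathbb Z_L$, in independent uniform elements of $G$. Then $\Pr(z\notin X)\le\gamma$. In particular, $X$ is $2\gamma$-dense.*

*Proof.* Call the nonconstant coordinates *moving*. The value $t_j$, or the colour, encoded by a moving coordinate has a nonzero slope in every period. By (T), that coordinate lies outside its part with probability $o(1)$.

Suppose $z$ is a face whose affine space lies in $T(W')$, where $W'\subsetneq W$. Its constant coordinates form a face of $X$, so some moving $j\ge1$ has $u_j\notin W'$. Then $W'$ satisfies an equation $x_{i_j}=0$, or $x_{i_j}=\pm x_{i_l}$ with $l\ne j$. Thus $t_j$, or $t_j\mp t_l$ with $t_l$ specified by $z$, has absolute value at most $2\varepsilon_0n$.

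In a suitable variable, this quantity has slopes
$$\frac{\mu}{a\cdot u_j}\qquad\text{or}\qquad\frac{\mu}{a\cdot u_j}\mp\frac{\mu'}{a\cdot u_l},$$
where $a=a(r)$ and $\mu\ne0$ in $\mathbb Z_L$. By (A), it has a nonzero slope in every period. Apply (T), and sum over the boundedly many choices of $j$, $l$ and the sign. ∎

### Recolouring a coset block

For $y\in G^{k+1}$ and $\lambda\in\mathbb Z_L^{k+1}$, put $y^\lambda=y+s(y)\lambda$ and $|\lambda|=\sum\lambda_j\in\mathbb Z_L$. Any $k$ coordinates of $\lambda$ extend uniquely to a vector with prescribed sum. Hence
$$\partial\sum_{|\lambda|=0}y^\lambda=\partial\sum_{|\lambda|=-1}y^\lambda .\tag{2}$$
The left side includes $y$. Every clique on the right has $s=0$, so it agrees with $\varphi$.

**Lemma 8.** *Let $y$ arise from a clique $K\in X$ by replacing the coordinates in $S$, where $|S|\ge2$, by independent uniform variables in $G$.*

*(a) For every $\lambda$, we have $\Pr(y^\lambda\notin X)\le\gamma$.*

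*(b) If $|\lambda|=-1$, the point of $y^\lambda$ lies in a given $\eta$-sparse set with probability at most $\eta$.*

*(c) Fix $S$, $\lambda$ and $z\in G^{k+1}$. Let $K$ range over a list having at most $\theta N$ cliques through each ridge. The expected number of $K$ with $y^\lambda=z$ is at most $\theta$ if $|\lambda|=-1$, and at most $\theta/N$ if $|\lambda|=0$.*

*(d) Let $y'$ be another such random clique, with any shared variables in the same positions, and let $|\lambda|=|\lambda'|=-1$. If $y,y'$ are separated, or if $y=y'$ and $\lambda\ne\lambda'$, then $y^\lambda$ and $(y')^{\lambda'}$ have different linear parts.*

*Proof.* The variable in position $j$ has coefficient vector $\mathbf e_j+\lambda$ in $y^\lambda$, where $\mathbf e_j$ is the $j$th unit vector.

(a) Coordinate $j$ of $y^\lambda$ equals $K_j$ if $j\notin S$ and $\lambda_j=0$. Otherwise it is nonconstant, because $|S|\ge2$. Apply Lemma 7.

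(b) Condition on $s(y)$ and on all but two variables. Then $y^\lambda$ is uniform among the zero-sum vectors with all but two coordinates prescribed. Its point is therefore uniform on a track.

(c) The equation forces $y=z-s\lambda$ for some $s\in G$, and $s=s(z)$ if $|\lambda|=0$. For each possible value of $y$, at most $\theta N^{|S|-1}$ listed cliques agree with it outside $S$. Each produces it with probability $N^{-|S|}$.

(d) Suppose the linear parts agree. At most one variable of $y$ has zero coefficient, so $y$ and $y'$ share a variable. This gives $\lambda=\lambda'$. A variable in position $j$ belonging to only one of them must satisfy $\mathbf e_j+\lambda=0$. This holds for at most one $j$, so they are not separated. ∎

### The switch

For a clique $K\in X$ and $w\in G^{k+1}$, define $K_S$ as in (1), using $w$.

* The *old cliques* are $(K_S)^\lambda$, with $|S|\ge2$ even and $|\lambda|=-1$.
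* The *new cliques* are $K_S$ with $|S|$ odd, and $(K_S)^\lambda$ with $|S|\ge2$ even, $|\lambda|=0$ and $\lambda\ne0$.

By (1) and (2),
$$\partial(\text{new cliques})=\partial K+\partial(\text{old cliques}).\tag{3}$$
This includes $k=0$, where the switch simply chooses a new colour.

The *shadows* of the switch are the points of its old cliques, together with the blockers $b_v(x,c)$ for every new clique $(x,c)$ and every $v\in D$ that is not an axis of $W$. They are listed with multiplicity and regarded as points of the torus. Let $B=B(d,R)$ bound the total number of cliques and shadows.

Call $w$ *good for $K$* if:

1. All old and new cliques lie in $X$, and the shadows lie in distinct classes.
2. Every shadow has label $k$, and the points of the old cliques have shift $0$.
3. No shadow $b_v(x,c)$ is congruent modulo $N$ to a neighbour of $x$ in $\Omega_k$ in direction $v$.

**Lemma 9.** *The labels and shifts can be chosen so that the following hold for every $k$. The points with label at most $k$ form a $3\eta_k$-sparse set. For every $k$-dimensional box and every clique $K\in X$, the proportion of good $w$ is at least $\kappa_k:=\frac14(\eta_k/q)^B$.*

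*Proof.* The first assertion holds with probability $1-o(1)$, by McDiarmid's inequality and a union bound over the polynomially many tracks.

Fix a box and $K$, and take $w$ uniformly at random. The classes of the shadows do not depend on the shifts, so we may compute them using $\varphi$ in place of $f_0$. Suppose $w_l$ has coefficient vector $\mu$ in a clique $(x,c)$. At a digit with vector $a$, the slopes in $w_l$ of $x$ and of its blocker in direction $v$ are, respectively,
$$\sum_{j=1}^k\mu_j\frac{u_j}{a\cdot u_j}\qquad\text{and}\qquad\sum_{j=1}^k\mu_j\frac{u_j}{a\cdot u_j}-|\mu|\frac{v}{a\cdot v}.$$
The second formula comes from solving $\varphi(x+tv)=c$. The *signature* of a shadow is its array of coefficients of the expressions $v'/(a\cdot v')$, over all $v'\in D$ and all $l$.

The signatures are nonzero and pairwise distinct. For an old clique, $|\mu|=0$, so the signature determines the linear part. These linear parts are nonzero, and are distinct by Lemma 8(d). For a new clique, put $\lambda=0$ when $|S|$ is odd. Then $\mu=\mathbf e_l+\lambda$ for $l\in S$, and $\mu=0$ otherwise. The coefficient at the non-axis direction $v$ is $-1$ exactly when $l\in S$. So the signature determines $v$, $S$ and $\lambda$, and differs from those of the old cliques.

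Apply (A) to a suitable coordinate of a shadow, or of the difference of two shadows. Then apply (T) to the lowest $h-g$ periods. A given shadow lies in a given class, or two given shadows lie in the same class, with probability at most $2^{-(h-g)}\le N^{-c_0}$, for some constant $c_0>0$. Together with Lemmas 7 and 8(a), this shows that at least half of all $w$ satisfy condition 1. That condition does not involve the labels or shifts.

Fix such a $w$. By Lemma 6(b), each blocker's class has at least one shift satisfying condition 3. The classes are distinct, so $w$ is good with probability at least $(\eta_k/q)^B$. The expected proportion of good $w$ is thus at least $2\kappa_k$.

Changing the label and shift of one class changes this proportion by at most the probability, over $w$, that the class contains a shadow. These probabilities are at most $BN^{-c_0}$ each, and sum to at most $B$. By McDiarmid's inequality, the proportion falls below $\kappa_k$ with probability $\exp(-\Omega(N^{c_0}))$. There are only polynomially many boxes and cliques. ∎

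Fix such labels and shifts.

## 7. Proof of Theorem 1

For $k=0,\dots,d$ we construct a proper colouring $f:\Omega_k\to\mathcal C$ of $\Gamma[\Omega_k]$, and a $4\eta_k$-sparse set $U_k$ containing all points with label at most $k$, such that:

* **(I1)** If $x\in\Omega_k\setminus U_k$ and $f_0(x)\in\mathcal C$, then $f(x)=f_0(x)$.
* **(I2)** If $x$ has level $j\le k$, $f(x)\ne f_0(x)$, and $v\in D$ is not an axis of $W(x)$, then $b_v(x,f(x))$ has label $j$.

Start with $U_{-1}=\emptyset$, and suppose stage $k-1$ is complete. Choose $\theta$ with $\eta_{k-1}\ll\theta\ll\eta_k$. All boxes below have dimension $k$. We change colours only at points of level $k$, each of which belongs to one box.

### Step 1: Use the template

Give each point $x$ of level $k$ the colour $f_0(x)$, unless $f_0(x)\notin\mathcal C$ or $x$ has a label less than $k$.

This partial colouring is proper. A conflict would involve such an $x$ and a neighbour $x'\in\Omega_{k-1}$, in some direction $v$, with $f(x')=f_0(x)\ne f_0(x')$. By Lemma 6(a), $v$ is not an axis of $W(x')$. Then $x\equiv b_v(x',f(x'))$ has a label less than $k$ by (I2), a contradiction.

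Call an edge of a box *open* if the current colouring does not cover it. An open edge is an uncoloured point, or a window together with a colour missing from it.

**Counting claim.** *Let $U$ be $\eta$-sparse, where $\eta\ge\eta_{-1}$. Suppose every $x\in\Omega_k\setminus U$ with $f_0(x)\in\mathcal C$ currently has colour $f_0(x)$. Then:*

*(i) Each toroidal line with direction in $D$ carries $O(\eta N)$ uncoloured points of $\Omega_k$.*

*(ii) For distinct $u,v\in D$ and $c\in\mathcal C$, each toroidal plane with directions $u,v$ carries $O(\eta N)$ windows in direction $u$ that miss $c$.*

*Consequently, each ridge of a box lies in $O(\eta N)$ open edges.*

Part (i) holds because each toroidal line has exactly $N-n\le\eta N$ points with $f_0$-colour outside $\mathcal C$.

For (ii), take such a window, and let $z$ be the point of $f_0$-colour $c$ on its toroidal line. Let $i$ be the leading position of $u$. Either $z\in U$, or $z_i\notin I$ modulo $N$. The points of $f_0$-colour $c$ in the plane lie in $q$ tracks, so the first case gives at most $q\eta N$ possibilities for $z$. Fixing $z_i$ defines a toroidal line in the plane with direction $v-v_iu$, and this line has exactly one point of colour $c$. So the second case gives at most $N-n$ possibilities. Each toroidal line carries $O(1)$ windows, which proves (ii).

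Finally, a ridge missing part $0$ is a window, which has as many missing colours as uncoloured points. Every other ridge is covered by (ii). This proves the claim.

### Step 2: Partition the open edges into cliques

We uncolour a sparse set of further points so that the open edges of each box can be partitioned into cliques of $X$. We call these cliques *roots*. If $k=0$, simply pair each uncoloured point with any colour of $\mathcal C$, and put $U=\emptyset$. Now suppose $k\ge1$.

In each box, let $J$ be the indicator of the open edges. It is balanced, since it is the constant function $1$ on equal-sized parts minus a boundary. It is on $X$: an edge outside $X$ concerns a point or window contained in $\Omega_{k-1}$, and such an edge is already covered. The counting claim, applied to $U_{k-1}$, gives $\|J\|=O(\eta_{k-1}N)$. By Lemmas 5 and 7, $J=\partial\Phi$ for an integer function $\Phi$ on $X$ with $\|\Phi\|\le\theta N$.

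Scatter these functions in all boxes, using independent uniform variables in $G$. For each negative term $y$, call the cliques $y^\lambda$ with $|\lambda|=-1$ its *items*. By (S4), Lemma 8 applies to them. Treat each vector of variables as one choice. An item depends on at most two choices, and each choice affects a number of items bounded in terms of $d$ and $R$.

There are two kinds of bad event.

* *An item lies outside $X$, or its point is labelled.* This has probability at most $\gamma+3\eta_d$, by Lemma 8(a),(b).
* *Two items of the same box coincide.* Fix one item. Each of the boundedly many other items sharing a choice with it equals it with probability $o(1)$, by (S4), Lemma 8(d) and (T). The remaining items are independent of it, and contribute total probability $O(\theta)$, by (S2) and Lemma 8(c).

Also, by Lemma 8(c), the expected number of items that lie in their complex $X$ and have their point on a given track is $O(\theta N)$. Lemma 3 therefore gives an outcome with no bad event in which the points of the items form an $O(\theta)$-sparse set.

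The items are distinct. Their points are unlabelled and have level $k$, and their colours agree with $\varphi$ and lie in $\mathcal C$. So all of them belong to the current colouring. Uncolour their points.

In each box, put
$$\Psi=\Phi'+\sum_{y\text{ a negative term}}\ \sum_{|\lambda|=0}y^\lambda .$$
The terms with $\lambda=0$ cancel all negative terms, so $\Psi\ge0$. By (2), $\partial\Psi=J+\partial(\text{items})$, which is the indicator of the edges now open. Thus $\Psi$ is a set of cliques partitioning those edges. They lie in $X$, since their points are uncoloured and their colours lie in $\mathcal C$. These are the roots.

Let $U$ consist of $U_{k-1}$ and the points just uncoloured. For every $k$, including $k=0$, the counting claim now holds for $U$ with $\eta=O(\theta)$. In particular, each ridge lies in $O(\theta N)$ roots.

### Step 3: Switch every root

For each root $K$, independently choose a uniformly random good $w$. We claim that, for every point $z$ of the torus,
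$$\sum_K\Pr(z\text{ is a shadow of the switch at }K)=O(\theta/\kappa_k).\tag{4}$$
By Lemma 9, it suffices to prove a bound $O(\theta)$ when each $w$ is uniform in $G^{k+1}$, counting only shadows of cliques in $X$.

Old cliques contribute $O(\theta)$, by Lemma 8(c). A new clique $(x,c)$ with $b_v(x,c)=z$ must have $c=f_0(z)$ and $x\in z+\mathbb Z_Nv$. Fix $v$. There are three cases.

* If $|S|\ge2$, there are $O(N)$ possible cliques $(x,c)$. Each has expected multiplicity $O(\theta/N)$, by Lemma 8(c).
* If $S=\{0\}$, the root's point is one of the $O(\theta N)$ uncoloured points on this line. It receives colour $c$ with probability $1/N$.
* If $S=\{j\}$ with $j\ge1$, the root covers an open edge consisting of $c$ and a window in some direction $u\ne v$. This window lies in $z+\mathbb Z_Nu+\mathbb Z_Nv$. By (ii), there are $O(\theta N)$ such roots. Each moves onto the required line with probability at most $1/N$.

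This proves (4).

For distinct roots, let the bad event be that their switches share a shadow. By (4), the bad events involving one root have total probability $O(B\theta/\kappa_k)\le1/16$. By Lemma 3, we can choose good switches whose shadows are all distinct.

The points of the old cliques have level $k$, label $k$ and shift $0$. So the old cliques were placed in Step 1 and were not removed in Step 2. Remove them, and insert all the new cliques. By (3), every edge of every box is now covered exactly once. We obtain a colouring $f:\Omega_k\to\mathcal C$ with distinct colours on each window of these boxes.

### Verification

Suppose $x,x'\in\Omega_k$ are adjacent in direction $v$ and have the same colour $c$. The colouring after Step 1 was proper, so we may assume that $(x,c)$ is a new clique. By Lemma 6(a), $v$ is not an axis of $W(x)$. Thus $z=b_v(x,c)$ is a shadow and has label $k$.

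If $f_0(x')=c$, then $x'\equiv z\pmod N$, contrary to condition 3 of goodness. Hence $f(x')\ne f_0(x')$. By Lemma 6(b), $v$ is not an axis of $W(x')$, and clearly $b_v(x',c)=z$.

If $x'$ has level less than $k$, this contradicts (I2). If $x'$ has level $k$, then $(x',c)$ is also a new clique, so $z$ occurs twice as a shadow. This too is impossible. Therefore $f$ is proper.

Let $U_k$ consist of $U$ and all points with label $k$. It is $4\eta_k$-sparse, since $\theta\ll\eta_k$. Any point of level $k$ outside $U_k$ with template colour in $\mathcal C$ received that colour in Step 1 and kept it, which gives (I1). Condition 2 of goodness gives (I2).

This completes the induction. At $k=d$, the restriction of $f$ to $I^d$ is the colouring required by Theorem 1. ∎
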